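# A short proof of polynomial-time counting for mixed $p$-spin glasses

Claude

*Autonomous unpublished manuscript*

**Abstract.** Harbuzova, Lepsveridze, Majid and Moitra proved that the partition function of a mixed $p$-spin Ising model can be approximated in deterministic polynomial time throughout the second-moment regime. We give a short, self-contained proof. We interpolate between the given model and a quadratic model with Gaussian spins, and truncate the Taylor expansion in the interpolation parameter. A second-moment computation bounds the error, and Gaussian integration by parts computes the retained terms. The proof uses no graph expansion, color coding, derandomization or zero-freeness. It also removes the $o(1)$ term from the failure probability.

## 1. Introduction

Fix an integer $P\ge2$ and real numbers $\gamma_2,\dots,\gamma_P$, not all zero. For $x\in\mathbb R^n$ let
$$
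H(x)=\sum_{p=2}^{P}\frac{\gamma_p}{n^{(p-1)/2}}\sum_{i_1,\dots,i_p=1}^nG_{i_1,\dots,i_p}\,x_{i_1}\cdots x_{i_p},
$$
where the entries of $G$ are independent standard Gaussians. Then
$$
\mathbb E\,H(x)H(y)=n\,\xi\big(\langle x,y\rangle/n\big),\qquad \xi(q)=\sum_{p=2}^P\gamma_p^2q^p .
$$
The partition function is $Z(\beta)=\mathbb E_\sigma e^{\beta H(\sigma)}$, where $\sigma$ is uniform on $\{\pm1\}^n$. The second-moment threshold is defined by
$$
\beta_{\rm 2nd}^2=\inf_{0<q\le1}\frac{I(q)}{\xi(q)},\qquad I(q)=\frac{(1+q)\log(1+q)+(1-q)\log(1-q)}2 .
$$
The Sherrington–Kirkpatrick (SK) model has $\xi(q)=q^2/2$ and $\beta_{\rm 2nd}=1$. As in [HLMM26], arithmetic operations, comparisons and elementary functions have unit cost.

**Theorem.** *Fix $\xi$ and $0<\beta_*<\beta_{\rm 2nd}$. There are a constant $C$ and a deterministic algorithm with the following property. Given $n\ge2$, $G$, $\eta\in(0,1]$ and $\beta\in[-\beta_*,\beta_*]$, it computes a number $\widehat Z(\beta)$ in at most $(n/\eta)^C$ operations, and*
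$$
\mathbb E\sup_{|\beta|\le\beta_*}\left|\frac{\widehat Z(\beta)}{Z(\beta)}-1\right|\le\eta .
$$

Given $\varepsilon,\delta\in(0,1]$, take $\eta=\varepsilon\delta$. The cost is then $(n/(\varepsilon\delta))^C$, and Markov's inequality gives
$$
\mathbb P\left[\sup_{|\beta|\le\beta_*}\left|\frac{\widehat Z(\beta)}{Z(\beta)}-1\right|\le\varepsilon\right]\ge1-\delta. \tag{1}
$$

### Previous work

Bencs, Huang, Lee, Liu and Regts [BHL25] proved that, with probability $1-o(1)$, $Z$ has no complex zero in the disk of radius $\beta_*$. They deduced a quasipolynomial-time algorithm.

Harbuzova, Lepsveridze, Majid and Moitra [HLMM26, Theorem 1.1] obtained polynomial time. They proved (1) with $1-\zeta_n-\delta$ on the right, where $\zeta_n=o(1)$ comes from [BHL25]. Their algorithm applies color coding [AYZ95] to the graph expansion of Aizenman, Lebowitz and Ruelle [ALR87]. To my knowledge, theirs is the only previous proof for general mixtures.

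Several other works give polynomial-time algorithms for particular mixtures.

- Schmidhuber and Zlokapa [SZ26] independently gave a deterministic algorithm for SK, also by color coding. For $\gamma_2=0$ they reach the static transition, using a Hermite expansion and the cavity method.
- Wu [Wu26] treats SK by randomized color coding, and mixtures with $\gamma_2=0$ by inclusion–exclusion. That work allows weak fields and non-Gaussian disorder, and replaces zero-freeness by reverse hypercontractivity. Its guarantee is for one $\beta$ at a time.
- For SK, randomized counting also follows from sampling results [HLY26, OAI26].

### What is new

The contribution is a different algorithm with a much shorter analysis, which treats all mixtures at once. It proves the theorem of [HLMM26] in full, with $\zeta_n=0$.

| Task | [HLMM26] | This paper |
|---|---|---|
| Truncation | Even-hypergraph expansion, three tail bounds, and a second-moment estimate from [BHL25] | Two Taylor truncations (Lemmas 1 and 2) |
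| Evaluation | Color coding, a dynamic program over paths and cycles, and derandomization | One integration-by-parts recursion (Lemma 3) |
| Lower bound on $Z$ | The zero-freeness theorem of [BHL25] and Harnack's inequality | Convexity and Gaussian concentration (Lemma 4) |

Only textbook facts are used without proof.

The main new step is the interpolation in Section 3. It exploits the fact, familiar from Lindeberg's replacement method, that a random sign and a standard Gaussian have the same first three moments. It is an analytic counterpart of the observation in [HLMM26] that only a few branching vertices and non-pair interactions matter. Our cutoffs have the same orders as theirs.

Identity (3) below is standard in the low-degree method [KWB19], and the Chernoff argument after it also appears in [Wu26]. For fixed $\beta$, the proof of Lemma 4 is Talagrand's lower-tail argument [Tal03, §2.2]. Yi has used Gaussian resummation for deterministic counting with couplings of size $O(1/n)$; see the account in [YZ26, §1.2].

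### Conventions

Multiplying every $\gamma_p$ by $\beta_{\rm 2nd}$ and dividing $\beta$ and $\beta_*$ by it, we may assume that
$$
\xi(q)\le I(q)\quad(0\le q\le1),\qquad \beta_*<1 .
$$
Constants depend only on $P$, $\xi$ and $\beta_*$. We write $\|\cdot\|_2$ for the $L^2$ norm over $G$. It suffices to approximate
$$
Y(\beta)=e^{-\beta^2n\xi(1)/2}\,Z(\beta),
$$
which is positive and has mean $1$.

## 2. Expansion in $\beta$

Define the Hermite polynomials $h_k$ by
$$
e^{\beta u-\beta^2v/2}=\sum_{k\ge0}\beta^kh_k(u,v),\qquad h_k(u,v)=\sum_{j+2l=k}\frac{u^j(-v/2)^l}{j!\,l!}.
$$
Let $g,g'$ be centered and jointly Gaussian, with variances $v,v'$. Then
$$
\mathbb E\big[e^{\beta g-\beta^2v/2}\,e^{\beta'g'-\beta'^2v'/2}\big]=e^{\beta\beta'\,\mathbb Egg'} .
$$
Comparing coefficients gives
$$
\mathbb E\big[h_k(g,v)\,h_k(g',v')\big]=\frac{(\mathbb E\,gg')^k}{k!}. \tag{2}
$$

We have $Y(\beta)=\sum_{k\ge0}\beta^kY_k$, where $Y_k=\mathbb E_\sigma h_k(H(\sigma),n\xi(1))$. Let $\sigma,\tau$ be independent and uniform on $\{\pm1\}^n$, and put $R=\langle\sigma,\tau\rangle/n$ and $X=n\xi(R)$. By (2),
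$$
\|Y_k\|_2^2=\frac{\mathbb E X^k}{k!}. \tag{3}
$$

**Lemma 1.** *For every $k\ge0$, $\|Y_k\|_2^2\le \mathbb E|X|^k/k!\le2$.*

*Proof.* Since $R$ is an average of $n$ independent signs, Chernoff's bound gives $\mathbb P(|R|\ge q)\le2e^{-nI(q)}$ for $q\in[0,1]$. The function $I$ is continuous and increasing, and $|X|\le n\xi(|R|)\le nI(|R|)$. Hence $\mathbb P(|X|\ge s)\le2e^{-s}$ for all $s\ge0$. Integrating gives $\mathbb E|X|^k\le2\,k!$. ∎

Since $\beta_*<1$, we only need to approximate $Y_0,\dots,Y_K$, for $K$ of order $\log(1/\eta)$.

## 3. Interpolation to Gaussian spins

Write $H=Q+U$, where $Q$ is the term $p=2$ and $U$ is the sum of the terms $p\ge3$. Put
$$
H_t=Q+tU,\qquad \xi_\lambda(q)=\gamma_2^2q^2+\lambda\sum_{p=3}^P\gamma_p^2q^p .
$$
For real $s,t$ we have $\mathbb E\,H_s(x)H_t(y)=n\xi_{st}(\langle x,y\rangle/n)$. Define
$$
W_k(t,x)=h_k\big(H_t(x),\,n\xi_{t^2}(|x|^2/n)\big).
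$$
By (2),
$$
\mathbb E\big[W_k(s,x)W_k(t,y)\big]=\frac1{k!}\big(n\xi_{st}(\langle x,y\rangle/n)\big)^k . \tag{4}
$$
Both sides are polynomials in $s$ and $t$, so (4) also holds for complex $s,t$.

Let $\mu_0$ be the standard Gaussian measure on $\mathbb R$, and let $\mu_1$ be the uniform measure on $\{\pm1\}$. For $t\in\mathbb C$ define
$$
\mu_t=(1-t)\mu_0+t\mu_1,\qquad F_k(t)=\int W_k(t,x)\,d\mu_t^{\otimes n}(x).
$$
Then $F_k(t)=\sum_jF_{k,j}t^j$ is a polynomial with real coefficients that depend on $G$, and $F_k(1)=Y_k$. For an integer $b\ge1$, our estimate of $Y_k$ is
$$
\widehat Y_k=\sum_{j=0}^bF_{k,j}.
$$

**Lemma 2.** *Let $1\le K\le n/16$ be an integer. Put $r=(n/K)^{1/4}\ge2$ and $c=1+\xi(P)/2$. Then for every $k\le K$,*
$$
\|Y_k-\widehat Y_k\|_2\le e^{cK}r^{-b}.
$$

*Proof.* We show that $\|F_k(t)\|_2\le e^{cK}$ whenever $|t|=r$. Cauchy's coefficient formula then gives $\|F_{k,j}\|_2\le e^{cK}r^{-j}$, and the lemma follows because $\sum_{j>b}r^{-j}\le r^{-b}$.

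Fix $t$ with $|t|=r$. Since $|F_k(t)|^2=F_k(t)F_k(\bar t)$, identity (4) gives
$$
\|F_k(t)\|_2^2=\frac1{k!}\iint\big(n\xi_{r^2}(\langle x,y\rangle/n)\big)^k\,d\mu_t^{\otimes n}(x)\,d\mu_{\bar t}^{\otimes n}(y). \tag{5}
$$
Let $a_j=\int u^j\,d\mu_t(u)$ and $\varphi(z)=\sum_{j\ge0}|a_j|^2z^j/j!$. By the multinomial theorem,
$$
M_m:=\iint\Big(\frac{\langle x,y\rangle}n\Big)^m d\mu_t^{\otimes n}(x)\,d\mu_{\bar t}^{\otimes n}(y)
=\frac{m!}{n^m}\sum_{\alpha_1+\dots+\alpha_n=m}\ \prod_{i=1}^n\frac{|a_{\alpha_i}|^2}{\alpha_i!}.
$$
The last sum is the coefficient of $z^m$ in $\varphi(z)^n$, a series with nonnegative coefficients. So for every $z>0$,
$$
0\le M_m\le\frac{m!}{(nz)^m}\,\varphi(z)^n. \tag{6}
$$

We have $a_0=a_2=1$, and $a_j=0$ for odd $j$. For even $j\ge4$,
$$
a_j=(j-1)!!-t\big((j-1)!!-1\big),\qquad\text{so}\qquad |a_j|^2\le4r^2\big((j-1)!!\big)^2\le4r^2j!.
$$
Take $z=r^{-2}\le1/4$, so that $nz^2=K$. Then
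$$
\varphi(z)\le1+\frac{z^2}2+\frac{4r^2z^4}{1-z^2}=1+z^2\Big(\frac12+\frac{4z}{1-z^2}\Big)\le1+2z^2,
$$
and hence $\varphi(z)^n\le e^{2K}$. For $m\le PK$ we have $m!\le(PK)^m=(Pnz^2)^m$, so (6) gives
$$
0\le M_m\le e^{2K}(Pz)^m .
$$

The polynomial $q\mapsto(n\xi_{r^2}(q))^k$ has nonnegative coefficients and degree at most $PK$. We may therefore apply this bound term by term in (5):
$$
\|F_k(t)\|_2^2\le e^{2K}\,\frac{\big(n\xi_{r^2}(Pz)\big)^k}{k!}\le e^{2K}\,\frac{\big(K\xi(P)\big)^k}{k!}\le e^{2cK}.
$$
The middle inequality uses $nz^2=K$ and $r^2z^p\le z^2$ for $p\ge3$. ∎

## 4. Computing the estimate

Let $D=\binom{n+Pb}{Pb}$ be the number of monomials of degree at most $Pb$ in $n$ variables. Note that $n,b\le D$.

**Lemma 3.** *For $K\le n$, the numbers $\widehat Y_0,\dots,\widehat Y_K$ can be computed exactly in $D^{O(1)}$ operations.*

*Proof.* Put $N(x)=|x|^2$. Expanding the formula for $h_k$ writes $W_k(t,x)$ as a linear combination of the terms $t^iU^iQ^jN^l$ with $i,j,l\le PK$. The coefficients are polynomials in $t$, computable in time polynomial in $K$. Also
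$$
\mu_t^{\otimes n}=\sum_{S\subseteq[n]}t^{|S|}(1-t)^{n-|S|}\,\nu_S,
$$
where $\nu_S$ is the product measure with uniform signs on $S$ and standard Gaussians outside $S$.

We need $F_k(t)$ only modulo $t^{b+1}$. It therefore suffices to compute
$$
\int U^iQ^jN^l\,d\nu_S\qquad\text{for }|S|\le b,\quad i\le b,\quad j,l\le PK .
$$

Enumerate the sets $S$ and the signs on $S$. There are at most $D$ choices, because encoding the two signs as exponents $1$ and $2$ gives distinct monomials of degree at most $2b$.

Fix one choice, and let $g$ be the standard Gaussian vector of the remaining coordinates. As polynomials in $g$, both $Q$ and $N$ have degree at most $2$, and $U^i$ has degree at most $Pb$. Expand $U^i$ into monomials by repeated multiplication, at cost $D^{O(1)}$. It remains to fill the table
$$
T(f,j,l)=\mathbb E_g\big[f\,Q^jN^l\big],
$$
where $f$ is a monomial in $g$ of degree at most $Pb$ and $0\le j,l\le PK$.

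Fill it in lexicographic order of $(j+l,\deg f)$, starting from $T(1,0,0)=1$.

- If $f=1$ and $j+l>0$, expand one factor $Q$ or $N$ into monomials. These have degree at most $2\le Pb$, and $j+l$ decreases.
- Otherwise write $f=g_mf_0$ for some coordinate $m$. Gaussian integration by parts gives
$$
T(f,j,l)=\mathbb E_g\big[(\partial_mf_0)\,Q^jN^l\big]
+j\,\mathbb E_g\big[(f_0\,\partial_mQ)\,Q^{j-1}N^l\big]
+l\,\mathbb E_g\big[(f_0\,\partial_mN)\,Q^jN^{l-1}\big],
$$
where terms with coefficient zero are omitted. In the first term, the factor in parentheses has degree less than $\deg f$. In the other two, $j+l$ decreases and the factor in parentheses has degree at most $\deg f$, since $\partial_mQ$ and $\partial_mN$ have degree at most $1$.

Thus each entry is a linear combination of $O(n^2)$ earlier entries. The table has at most $D(PK+1)^2$ entries, so the total cost is $D^{O(1)}$. ∎

## 5. The partition function is rarely small

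We use the following standard form of Gaussian concentration ([Mau91]; see also [Bal97, Lecture 8]). If $G$ is a standard Gaussian vector and $A$ is a closed set with $\mathbb P(G\in A)>0$, then
$$
\mathbb E\,e^{\operatorname{dist}(G,A)^2/4}\le\frac1{\mathbb P(G\in A)}. \tag{7}
$$

**Lemma 4.** *There is a constant $C_0$ such that $\big\|\sup_{|\beta|\le\beta_*}1/Y(\beta)\big\|_2\le C_0$ for every $n$.*

*Proof.* First fix $\beta$ with $|\beta|\le\beta_*$. Write $\nabla$ for the gradient in $G$ and $Y'$ for the derivative in $\beta$. Since $\langle\nabla H(\sigma),\nabla H(\tau)\rangle=X$, Gaussian integration gives
$$
\mathbb EY^2=\mathbb E\,e^{\beta^2X},\qquad \mathbb E|\nabla Y|^2=\beta^2\,\mathbb E\big[Xe^{\beta^2X}\big].
$$
Lemma 1 now yields
$$
\mathbb EY^2\le2\sum_{k\ge0}\beta_*^{2k},\qquad
\mathbb E|\nabla Y|^2\le2\sum_{k\ge1}k\beta_*^{2k},\qquad
\mathbb E(Y')^2\le2\Big(\sum_{k\ge1}k\beta_*^{k-1}\Big)^2 .
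$$
All three bounds are at most $B:=2(1-\beta_*)^{-4}$.

Let $A$ be the set of disorders at which $Y\ge1/2$ and $|\nabla Y|\le3B$. Since $\mathbb EY=1$, the Paley–Zygmund and Markov inequalities give
$$
\mathbb P(G\in A)\ge\frac1{4B}-\frac1{9B}\ge\frac1{8B}.
$$
The function $\log Y$ is convex in $G$, being the logarithm of a sum of exponentials of affine functions. On $A$, its value is at least $-\log2$ and its gradient has norm at most $6B$. Put $\Delta=\operatorname{dist}(G,A)$. The tangent plane at a nearest point of $A$ gives
$$
\log Y\ge-\log2-6B\Delta .
$$
Using $36B\Delta\le(36B)^2+\Delta^2/4$ and (7), we obtain
$$
\mathbb E\,Y^{-6}\le2^6\,\mathbb E\,e^{36B\Delta}\le2^6e^{(36B)^2}\cdot8B=:B_1 .
$$

Now let $\beta$ vary. Since $Y(0)=1$,
$$
\sup_{|\beta|\le\beta_*}Y(\beta)^{-2}\le1+2\int_{-\beta_*}^{\beta_*}|Y'(\beta)|\,Y(\beta)^{-3}\,d\beta .
$$
By Cauchy–Schwarz, the right side has expectation at most $C_0^2:=1+4\sqrt{BB_1}$. ∎

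## 6. Proof of the theorem

**The algorithm.** Let $K$ be the least positive integer with
$$
\frac{3C_0\,\beta_*^K}{1-\beta_*}\le\eta .
$$
Then $K=O(1+\log(1/\eta))$.

If $n<16K$, compute $Z(\beta)$ exactly by summing over all $2^n\le 2^{16K}$ configurations. This takes $n^{O(1)}e^{O(K)}$ operations.

Otherwise, take $r$ and $c$ as in Lemma 2, and let $b$ be the least positive integer with $e^{cK}r^{-b}\le\beta_*^K$. Compute $\widehat Y_0,\dots,\widehat Y_K$ by Lemma 3 and output
$$
\widehat Z(\beta)=e^{\beta^2n\xi(1)/2}\,\widehat Y(\beta),\qquad \widehat Y(\beta)=\sum_{k=0}^K\beta^k\,\widehat Y_k .
$$
It remains to analyze this second case.

**Accuracy.** By Lemmas 1 and 2,
$$
\Big\|\sup_{|\beta|\le\beta_*}|\widehat Y(\beta)-Y(\beta)|\Big\|_2
\le\sum_{k\le K}\beta_*^k\,\|\widehat Y_k-Y_k\|_2+\sum_{k>K}\beta_*^k\,\|Y_k\|_2
\le\frac{3\beta_*^K}{1-\beta_*}.
$$
Since $\widehat Z/Z-1=(\widehat Y-Y)/Y$, Cauchy–Schwarz and Lemma 4 give
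$$
\mathbb E\sup_{|\beta|\le\beta_*}\left|\frac{\widehat Z(\beta)}{Z(\beta)}-1\right|\le\frac{3C_0\,\beta_*^K}{1-\beta_*}\le\eta .
$$

**Running time.** By the minimality of $b$, we have $r^b\le r\,(e^c/\beta_*)^K\le n\,e^{O(K)}$. Put $w=r^{-4}=K/n\le1/16$. Summing $w^{\deg f}$ over all monomials $f$ in $n$ variables gives
$$
D\,w^{Pb}\le(1-w)^{-n}\le e^{2K}.
$$
Hence $D\le e^{2K}(r^b)^{4P}\le n^{4P}e^{O(K)}$. By Lemma 3, the algorithm takes $n^{O(1)}e^{O(K)}$ operations in this case too. Since $n\ge2$ and $K=O(1+\log(1/\eta))$, this is at most $(n/\eta)^C$ for a constant $C$. ∎
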